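\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\field}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\V}{\textsf{V}}
\renewcommand{\P}{\textsf{P}}
\newcommand{\ip}{\langle x,y\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sum-Check is Optimal for Unambiguous Streaming\\ Verification of Graph Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a streaming interactive proof (SIP), a small-space verifier reads a data stream and then questions an untrusted prover about it. The sum-check protocol gives such proofs polynomially small cost in a constant number of rounds, and polylogarithmic cost in about $\log n$ rounds. Whether these rounds are needed has been understood only for protocols with at most three messages.

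We prove lower bounds for every number of rounds. They apply to arbitrary sketches, provided that the verifier's challenges do not depend on the stream and that the prover has few good replies in the intermediate rounds. Sum-check and the known graph protocols built on it have both properties. With at most one good reply, $k$ rounds require cost $\Omega(N^{1/(k+1)})$ for set disjointness, which matches sum-check up to a logarithmic factor. They require cost $\Omega(n^{2/(k+1)})$ for counting triangles and $\Omega(n^{1/(k+1)})$ for matching and connectivity. Verifying a triangle count at polylogarithmic cost takes $\Theta(\log n/\log\log n)$ rounds. If soundness holds round by round, the least number of bits the prover can send is $\Theta(\log n\log\log n)$.
\end{abstract}

\section{Introduction}

A client who outsources a computation on a large graph would like to check the answer without storing the graph. Streaming interactive proofs \cite{CTY} make this possible. The client, or \emph{verifier}, keeps a short sketch of the edge stream and afterwards holds a conversation with the server, or \emph{prover}. Abdullah, Daruki, Dutta Roy and Venkatasubramanian \cite{ADRV} showed how much this conversation is worth. With a single message, counting triangles requires a space-communication product of $\Omega(n^2)$. With $\log n$ rounds both costs fall to $O(\log^2 n)$, and a constant number of rounds gives communication $n^{\eps}$. They also gave protocols for matchings, connectivity and the metric TSP. All of these run the sum-check protocol \cite{LFKN} on a suitable encoding of the graph.

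It is natural to ask whether sum-check is the best way to use interaction. Could five rounds verify a triangle count at polylogarithmic cost? Known lower bounds stop at three messages. With four messages, the two-party version of the model already captures Arthur--Merlin communication \cite{CCMTV}, for which no explicit superlogarithmic lower bound is known \cite{Watson}.

In this paper we locate the difficulty in one parameter of a protocol, its \emph{ambiguity}. This is the number of replies in a round after which the prover can still win with probability above $1/2$. In sum-check the only such reply is the true polynomial. We call a protocol \emph{unambiguous} if its ambiguity is $1$ in all rounds other than the first and the last. Consider an unambiguous protocol for disjointness on $N$ elements, with verifier space $v$ and prover messages of $h_1,\dots,h_k$ bits. Our main result (Theorem~\ref{thm:main}) is that
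\[
 v\cdot\prod_{j=1}^k (h_j+\log N)\;\ge\; N/2^{O(k)} .
\]
Up to logarithmic factors per round, this is the tradeoff achieved by sum-check. Theorem~\ref{thm:amb} gives a version for arbitrary ambiguity, and Theorem~\ref{thm:total} bounds the total communication regardless of the number of rounds. Table~\ref{tab:results} lists the consequences.

\begin{table}[htbp]
\centering\small
\begin{tabular}{c|c|c|c|c}\hline
 & \multicolumn{2}{c|}{Cost with $k=O(1)$ rounds} & Rounds for & Prover bits,\\ \cline{2-3}
Problem & Lower bound & Upper bound & polylog cost & any $k$ (*)\\ \hline
Disjointness & $N^{1/(k+1)}$ & $N^{1/(k+1)}\log N$ & $\Theta(\frac{\log N}{\log\log N})$ & \\
Triangle Counting & $n^{2/(k+1)}$ & $n^{\omega/(k+1)+\delta}$ & $\Theta(\frac{\log n}{\log\log n})$ & $\Theta(\log n\log\log n)$\\
Maximum Matching & $n^{1/(k+1)}$ & & $\Omega(\frac{\log n}{\log\log n})$ & $\Omega(\log n\log\log n)$\\
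Connected Components & $n^{1/(k+1)}$ & & $\Omega(\frac{\log n}{\log\log n})$ & $\Omega(\log n\log\log n)$\\ \hline
\end{tabular}
\caption{Our results for unambiguous oblivious SIPs, with constant factors omitted. The lower bounds are new for $k\ge3$, and the upper bounds are standard uses of sum-check. Here $\omega$ is the exponent of matrix multiplication and $\delta>0$ is arbitrary. (*) For space $n^{1-\Omega(1)}$ and round errors summing to at most $1/3$.}
\label{tab:results}
\end{table}

\paragraph*{Significance of our Results.}
Nothing algebraic is assumed about the verifier. Its sketch may be nonlinear, as in the best one-message protocols for triangles \cite{Thaler,CGT}. It may depend on secret coins that are revealed gradually. The verifier's running time, randomness and own messages are free. The prover may open with any certificate, such as a matching and a dual solution. The bounds therefore cover the protocols of \cite{ADRV} and the streaming version of the Goldwasser--Kalai--Rothblum protocol \cite{GKR,CTY}.

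Within this class, every additional round gives a polynomial saving for disjointness, and we determine the exponent exactly. The dependence $n^{\Theta(1/k)}$ that \cite{ADRV} obtain for triangles is necessary. They also ask whether the size of a matching can be verified with less communication than the matching itself. Our bounds limit how far such an improvement can go in few rounds.

We do not prove a lower bound for unrestricted SIPs. We assume perfect completeness and a verifier whose challenges are independent of the stream. Our bounds also become trivial once the ambiguity is a large enough polynomial in $n$. Section~\ref{sec:discussion} explains why a much weaker dependence on the ambiguity would settle the Arthur--Merlin problem.

\section{Related Work}

\paragraph*{Streaming Graph Verification.}
One-message protocols were introduced as annotated streams by Chakrabarti, Cormode, McGregor and Thaler \cite{CCMT}, who proved the basic lower bound on the product of space and communication. Thaler \cite{Thaler} and Chakrabarti, Ghosh and Thaler \cite{CGT} match it for triangles and matchings in large parts of the parameter range. Ghosh and Shah \cite{GS} give further one-message lower bounds. Interactive protocols for graphs are due to \cite{ADRV}.

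\paragraph*{Lower Bounds with Interaction.}
Klauck and Prakash \cite{KP} prove polynomial bounds for constantly many rounds. As Chakrabarti, Cormode, McGregor, Thaler and Venkatasubramanian \cite{CCMTV} explain, these concern verifiers whose sketch does not depend on their challenges. This excludes sum-check. The work closest to ours is \cite{CCMTV}, which introduced the restriction to stream-independent challenges. For disjointness it proves $\Omega(N^{1/2})$ with two messages and $\Omega(N^{1/3})$ with three. Both are cases with $k=2$ in our notation, where no condition on ambiguity is imposed. Our treatment of the last round (Lemma~\ref{lem:last}) is their sampling argument. The route to Arthur--Merlin lower bounds through matrix rigidity is still far from the parameters it needs \cite{Alman}.

\paragraph*{Unambiguous Proofs.}
G\"o\"os, Pitassi and Watson \cite{GPW} prove lower bounds for Arthur--Merlin protocols with one prover message and unique witnesses. Gavinsky \cite{Gavinsky} extends this to overlapping witnesses. Reingold, Rothblum and Rothblum \cite{RRR} defined unambiguous interactive proofs, where uniqueness is required along the honest conversation. Our condition is stronger, because it also applies after the prover has lied. Round-by-round soundness comes from Canetti et al.~\cite{CCH}. The idea of amplifying a verifier until one can sum over all proofs, and then applying a rectangle bound, is Klauck's \cite{Klauck} for a single message. We show how to carry it through every round of a conversation.

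\section{Preliminaries}

Logarithms are base two. A \emph{$k$-round SIP} between a prover \P\ and a verifier \V\ runs as follows.
\begin{enumerate}
\item \V\ draws a secret $\rho$ from a finite probability space. Using $\rho$, it reads the stream once and maintains a state of $v\ge1$ bits.
\item The parties exchange $m_1,c_1,m_2,\dots,c_{k-1},m_k$. The message $m_j\in\{0,1\}^{h_j}$ comes from \P, and the challenge $c_j$ comes from \V. Taking $h_1=0$ lets \V\ speak first.
\item \V\ accepts or rejects as a function of $\rho$, its state and the messages.
\end{enumerate}
The SIP is \emph{oblivious} if $c_j$ is a function of $\rho,m_1,\dots,m_j$ alone. It \emph{verifies} a property if some prover is accepted with probability $1$ on streams that have the property, and no prover is accepted with probability above $1/3$ on other streams. From now on all SIPs are oblivious and satisfy these two conditions.

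A SIP for a numerical quantity announces the value in $m_1$. Rejecting some of the announcements turns it into a SIP for any property of that value. This increases none of the parameters defined below.

\paragraph*{Ambiguity.}
Write $\pi_j=(m_1,c_1,\dots,m_{j-1},c_{j-1})$ and $\tau_j=(\pi_j,m_j)$. We consider only prefixes that are consistent with some $\rho$. By obliviousness, the distribution of $\rho$ given $\tau_j$ depends on neither the stream nor $m_j$. For a fixed stream, the best winning probability of \P\ is given by
\[
\val(\tau_k)=\Pr[\text{accept}\mid\tau_k],\qquad
\val(\pi_j)=\max_{m_j}\val(\pi_j,m_j),\qquad
\val(\tau_j)=\E_{c_j\mid\tau_j}\,\val(\tau_j,c_j)\quad(j<k).
\]
The \emph{ambiguity} $a_j$ is the least positive integer such that, for every stream and every $\pi_j$, at most $a_j$ messages satisfy $\val(\pi_j,m_j)>1/2$. The SIP is \emph{unambiguous} if $a_j=1$ for all $1<j<k$.

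Section~\ref{sec:total} also uses the \emph{round errors}, which measure the chance that a lie is repaired in a given round. For $j<k$, let $\eps_j$ be the maximum of $\Pr[\val(\tau_j,c_j)=1\mid\tau_j]$ over all streams and all $\tau_j$ with $\val(\tau_j)<1$. Let $\eps_k$ be the largest value of $\val(\tau_k)$ below $1$. An empty maximum is $0$. The usual soundness proof for sum-check bounds $\sum_j\eps_j$.

\paragraph*{Input Model.}
The input is a graph on $n$ vertices, given as a stream of edge updates. Our lower bounds use only insertions into a simple graph. The upper bounds also allow deletions, with final multiplicities $0$ or $1$.

\paragraph*{Costs.}
The \emph{cost} of a SIP is $\max(v,h_1,\dots,h_k)$. Our lower bounds do not charge for $\rho$ or for the challenges.

\section{Overview of our Techniques}

We cut the stream into a first part that encodes a set $x$ and a second part that encodes a set $y$. Each value $\val(\cdot)$ then becomes a matrix indexed by $(x,y)$. At the end of the conversation this matrix is a light combination of rectangles, because only $v$ bits cross the cut. We work backwards through the rounds, maintaining a light approximation to the value. Classical rectangle bounds then show that the matrix obtained at the start of the conversation cannot be light.

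A challenge replaces matrices by their average, which costs nothing. A prover message replaces them by their maximum, which we imitate by a sum of $t$-th powers. If $t$ is about $h_j$, all the bad replies together contribute almost nothing. Taking powers multiplies the logarithm of the weight by $t$, and this produces the product $v\prod_j h_j$.

The danger is that the sum also counts the good replies. A dishonest prover occasionally receives a lucky challenge. If he then has many good replies, this rare event dominates the average. With one good reply the sum stays near $1$. With $a$ good replies, a polynomial of degree about $\sqrt a$ brings it back to $1$.

To bound the total communication, we amplify only when the accumulated error forces us to. If the round errors have a bounded sum, the prover must send about $\log\log N$ bits between most pairs of consecutive amplifications. On the other hand, about $\log N$ amplifications are needed.

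\section{Some Useful Tools}

All matrices are indexed by $x,y\in\{0,1\}^N$, and we write $\ip=\sum_i x_iy_i$. Products, inequalities and polynomials are applied entrywise. We fix a family of streams $\sigma(x,y)=\sigma_A(x)\,\sigma_B(y)$.

\paragraph*{Weights of Matrices.}
The \emph{weight} $\|M\|$ is the minimum of $\sum_i|\alpha_i|$ over all ways to write $M=\sum_i\alpha_i\mathbf 1_{R_i}$, where each $R_i$ is a rectangle $X_i\times Y_i$. The \emph{positive weight} $\|M\|_+\ge\|M\|$ is defined in the same way with all $\alpha_i\ge0$. Both are subadditive and convex. Both are submultiplicative, since rectangles are closed under intersection. Suppose that a polynomial $p$ has degree $t$ and that the absolute values of its coefficients sum to at most $B^t$. Then
\begin{equation}\label{eq:poly}
\|M\|\le2^\lambda,\ \lambda\ge0\quad\Longrightarrow\quad \|p(M)\|\le 2^{t(\lambda+\log B)} .
\end{equation}

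\begin{lemma}\label{lem:rect}
There is a constant $b>0$ such that the following hold for all large $N$.
\begin{enumerate}
\item If $M\ge1$ where $\ip=0$, and $M\le1/N$ elsewhere, then $\|M\|_+\ge2^{bN}$.
\item If $M\ge9/10$ where $\ip$ is odd, and $|M|\le1/10$ elsewhere, then $\|M\|\ge2^{N/2-3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Razborov \cite{Razborov} gives constants $\alpha,b'>0$, a distribution $\mu_0$ on disjoint pairs and a distribution $\mu_1$ on intersecting pairs, such that $\mu_1(R)\ge\alpha\mu_0(R)-2^{-b'N}$ for every rectangle $R$. Summing over a positive decomposition gives $1/N\ge\alpha-2^{-b'N}\|M\|_+$. This proves the first part.

Lindsey's lemma \cite{BFS} states that $|\E[(-1)^{\ip}\mathbf 1_R]|\le2^{-N/2}$ under the uniform distribution. At least a quarter of all pairs have odd inner product. Hence $2^{-N/2}\|M\|\ge\frac14\cdot\frac9{10}-\frac1{10}=\frac18$.
\end{proof}

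\paragraph*{The Last Round.}
The final message can be eliminated whatever its ambiguity.

\begin{lemma}\label{lem:last}
For every $\pi_k$ and $0<\eta\le1/2$ there is a matrix $F$ with entries in $[0,1]$ and $\|F\|_+\le2^{O(v(h_k+\log(1/\eta)))}$, such that $F=1$ where $\val(\pi_k)=1$ and $F\le\eta$ where $\val(\pi_k)\le9/10$.
\end{lemma}
\begin{proof}
Let $t=\lceil7(h_k+\log(1/\eta))\rceil$. Draw $\rho_1,\dots,\rho_t$ independently from the distribution of $\rho$ given $\pi_k$. Let $F(x,y)$ be the probability that some single $m_k$ is accepted under all $t$ of them. If $\val(\pi_k)=1$, this always happens. If $\val(\pi_k)\le9/10$, it has probability at most $2^{h_k}(9/10)^t\le\eta$.

For fixed $\rho_1,\dots,\rho_t$, the event depends on $x$ only through the $t$ states reached after $\sigma_A(x)$. It is therefore a disjoint union of at most $2^{tv}$ rectangles. Averaging over the $\rho_i$ gives $\|F\|_+\le2^{tv}$.
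\end{proof}

\paragraph*{Three Polynomials.}
These are standard. The third is the Chebyshev approximation to OR \cite{NS}.

\begin{lemma}\label{lem:polys}
Let $0<\beta\le1/100$ and $a\ge1$. The following polynomials exist. In each case the absolute values of the coefficients sum to at most $7^t$, where $t$ is the stated bound on the degree.
\begin{enumerate}
\item For odd $t$, a polynomial $M_t$ of degree at most $t$ with the following property. If $u\in\{0,1\}$, $z\in[-\frac1{10},\frac{11}{10}]$ and $|z-u|\le\delta\le\frac25$, then $|M_t(z)-u|\le\min(\frac{24}{25},5\delta)^{t/2}$.
\item For every $t$, a polynomial $\psi_t$ of degree at most $t$ that maps $[0,1]$ into $[0,1]$. It is at least $1-e^{-\beta t/16}$ on $[1-\beta,1]$ and at most $e^{-\beta t/16}$ on $[0,1-2\beta]$.
\item A polynomial $q_a$ of degree $t=O(\sqrt{a/\beta})$ that maps $[0,a+1]$ into $[0,1]$. It is at least $1-\beta$ on $[\frac12,a+1]$ and at most $\beta$ on $[0,\beta^2/16]$.
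\end{enumerate}
\end{lemma}
\begin{proof}
Let $M_t(z)=\sum_{i>t/2}\binom ti z^i(1-z)^{t-i}$. For real $z\le1/2$ we have $|z|\le|1-z|$, so $|M_t(z)|\le|4z(1-z)|^{t/2}$. This proves the case $u=0$. The case $u=1$ follows from $M_t(1-z)=1-M_t(z)$.

Let $\psi_t(z)=\Pr[\mathrm{Bin}(t,1-z)\le\frac32\beta t]$ and apply the multiplicative Chernoff bounds. Both $M_t$ and $\psi_t$ have absolute coefficient sum at most $3^t$.

For the last part, put $d=\lceil\sqrt{(2a+1)/\beta}\,\rceil$ and $z(s)=(a+1-s)/(a+\frac12)$. With $T_d$ the Chebyshev polynomial, let
\[
q_a(s)=1-\bigl(T_d(z(s))/T_d(z(0))\bigr)^2 .
\]
We have $T_d(z(0))\ge1+d^2/(2a+1)\ge1/\beta$. For $s\in[\frac12,a+1]$ we have $|T_d(z(s))|\le1$, so $1-\beta\le q_a(s)\le1$. On $[1,\infty)$ the function $\ln T_d$ is increasing and $d^2$-Lipschitz. So for $s\in[0,\frac12]$ we have $q_a(s)\in[0,1]$ and $q_a(s)\le2d^2s/(a+\frac12)\le16s/\beta$. The absolute coefficient sums of $T_d$ and $z$ are at most $3^d$ and $2$, so that of $q_a$ is at most $7^{2d}$.
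\end{proof}

\section{Warm-up: Inner Products in Graph Streams}\label{sec:graphs}

In each construction below, $\sigma_A(x)$ contains the fixed edges and those depending on $x$, while $\sigma_B(y)$ contains those depending on $y$.

\paragraph*{Triangles.}
Let $N=\lfloor n/3\rfloor^2$ and index the coordinates by pairs $(i,j)$. Take vertices $p_i,q_j,r_i$ and all edges $p_ir_i$. Add $p_iq_j$ if $x_{ij}=1$, and add $q_jr_i$ if $y_{ij}=1$. There are exactly $\ip$ triangles.

\paragraph*{Matchings.}
Let $N=\lfloor n/4\rfloor$ and take four vertices $p_i,q_i,r_i,s_i$ for each coordinate. Add $p_iq_i$ and $r_is_i$ if $x_i=0$. Add $q_ir_i$ and $s_ip_i$ if $y_i=0$. The graph is bipartite, and its maximum matching has size $2(N-\ip)$.

\paragraph*{Connectivity.}
Let $N=n-2$, and take an edge $pq$ and vertices $r_1,\dots,r_N$. Add $pr_i$ if $x_i=0$, and add $qr_i$ if $y_i=0$. There are $1+\ip$ components.

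\begin{lemma}\label{lem:graphs}
A SIP for the number of triangles gives SIPs for the properties ``$\ip=0$'' and ``$\ip$ is odd'' with $N=\Theta(n^2)$, with no increase in any parameter. The same holds for the size of a maximum matching and for the number of components, with $N=\Theta(n)$. For the property ``$\ip=0$'' it suffices to verify triangle-freeness, the existence of a perfect matching (when $4\mid n$), or connectivity.
\end{lemma}

\section{Lower Bound for Unambiguous SIPs}\label{sec:main}

Fix an unambiguous $k$-round SIP for the property $\ip=0$, with $N$ large. Put
\[
\eta=N^{-2},\qquad t_j=2(h_j+\lceil2\log N\rceil),\qquad \delta_k=\eta,\qquad \delta_j=4t_j\delta_{j+1}\quad(j<k).
\]
We may assume that $\prod_{j<k}4t_j\le N$, since otherwise Theorem~\ref{thm:main} below already holds. Then every $\delta_j$ is at most $1/N\le1/10$.

\paragraph*{The Construction.}
Let $F(\pi_k)$ be the matrix from Lemma~\ref{lem:last} with error $\eta$. For $j=k-1,\dots,1$, define
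\[
G(\tau_j)=\E_{c_j\mid\tau_j}\,F(\tau_j,c_j),\qquad F(\pi_j)=\sum_{m_j}G(\pi_j,m_j)^{t_j}.
\]
By obliviousness, the coefficients in the average do not depend on $(x,y)$. All these matrices are nonnegative.

\paragraph*{Correctness.}
First, $F(\pi_j)\ge1$ wherever $\val(\pi_j)=1$. This holds for $j=k$. For $j<k$, choose $m_j$ with $\val(\tau_j)=1$. Every possible challenge then leads to value $1$, so $G(\tau_j)\ge1$ by induction.

Second, we claim that for $2\le j\le k$,
\begin{equation}\label{eq:inv}
F(\pi_j)\le\min\bigl(1,\val(\pi_j)+\tfrac1{10}\bigr)+\delta_j .
\end{equation}
For $j=k$ this is Lemma~\ref{lem:last}. Suppose it holds for $j+1$, where $j\ge1$, and write $\delta=\delta_{j+1}$. Fix an entry $(x,y)$. By concavity of the minimum,
\[
G(\tau_j)\le\min\bigl(1,\val(\tau_j)+\tfrac1{10}\bigr)+\delta .
\]
Every message with $\val(\tau_j)\le1/2$ therefore has $G(\tau_j)\le7/10$. The total contribution of these messages to $F(\pi_j)$ is at most
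\begin{equation}\label{eq:bad}
2^{h_j}(7/10)^{t_j}\le\eta .
\end{equation}
If $j\ge2$, at most one other message remains. Its entry $g=G(\tau_j)$ satisfies $g\le1+\delta$, and $t_j\delta\le1/2$. Hence
\[
g^{t_j}\le g(1+\delta)^{t_j-1}\le g+2t_j\delta .
\]
Since $\val(\tau_j)\le\val(\pi_j)$ and $\delta+2t_j\delta+\eta\le\delta_j$, this proves \eqref{eq:inv} for $j$.

Now take $j=1$. Where $\ip=0$, completeness gives $F(\pi_1)\ge1$. Elsewhere every first message has value at most $1/3$, so \eqref{eq:bad} gives $F(\pi_1)\le\eta$. If $k=1$, both facts come directly from Lemma~\ref{lem:last}. By Lemma~\ref{lem:rect}, $\|F(\pi_1)\|_+\ge2^{bN}$.

\paragraph*{Complexity.}
Let $\lambda_j\ge1$ be an upper bound on $\log\|F(\pi_j)\|_+$ for all $\pi_j$. We may take $\lambda_k=O(v(h_k+\log N))$. Averaging does not increase the weight, so we may take $\lambda_j=h_j+t_j\lambda_{j+1}\le2t_j\lambda_{j+1}$. Combining this with $\lambda_1\ge bN$ proves our main result.

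\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all large $N$ and all $k\ge1$, every unambiguous $k$-round SIP for the property $\ip=0$ satisfies
\[
N\le C^k\,v\prod_{j=1}^k(h_j+\log N).
\]
\end{theorem}

\begin{corollary}
An unambiguous $k$-round SIP has cost $\Omega(n^{2/(k+1)})-O(\log n)$ if it verifies triangle-freeness or the number of triangles. It has cost $\Omega(n^{1/(k+1)})-O(\log n)$ if it verifies connectivity, the number of components, the existence of a perfect matching, or the size of a maximum matching. For each of these problems, polylogarithmic cost requires $k=\Omega(\log n/\log\log n)$.
\end{corollary}
\begin{proof}
For cost $c$, the theorem gives $N\le(C(c+\log N))^{k+1}$, where we may assume $C\ge1$. Apply Lemma~\ref{lem:graphs}.
\end{proof}

\section{Lower Bound for SIPs with Arbitrary Ambiguity}

Now fix any $k$-round SIP for the property that $\ip$ is odd. We allow negative coefficients in order to cap the contribution of the good replies. Put
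\[
\beta=\frac1{100k},\qquad \xi=\frac{\beta^2}{16},\qquad s_j=\frac1{10}+3(k-j)\beta<\frac12 .
\]

\paragraph*{The Construction.}
For $2\le j\le k$ we build matrices $F(\pi_j)$ with entries in $[0,1]$ such that
\begin{equation}\label{eq:inv2}
F(\pi_j)\ge1-\beta\ \text{ where }\val(\pi_j)=1,\qquad F(\pi_j)\le\beta\ \text{ where }\val(\pi_j)\le1-s_j .
\end{equation}
Lemma~\ref{lem:last} with $\eta=\beta$ provides $F(\pi_k)$. For $j<k$, choose $t_j=O(k(h_j+\log2k))$ with $e^{-\beta t_j/16}\le2^{-h_j}\xi$. Using Lemma~\ref{lem:polys}, define
\[
G(\tau_j)=\E_{c_j\mid\tau_j}\,F(\tau_j,c_j),\qquad S(\pi_j)=\sum_{m_j}\psi_{t_j}\bigl(G(\pi_j,m_j)\bigr),\qquad F(\pi_j)=q_{a_j}\bigl(S(\pi_j)\bigr).
\]
For $j=1$ we stop at $S(\pi_1)$.

\paragraph*{Correctness.}
Assume \eqref{eq:inv2} for $j+1$. It implies that $F(\pi_{j+1})\le\val(\pi_{j+1})+s_{j+1}+\beta$ at every entry, and this inequality survives averaging. So $G(\tau_j)\le1-2\beta$ where $\val(\tau_j)\le1-s_j$. Also $G(\tau_j)\ge1-\beta$ where $\val(\tau_j)=1$.

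It follows that $S(\pi_j)\ge1-\xi$ where $\val(\pi_j)=1$, and $S(\pi_j)\le\xi$ where $\val(\pi_j)\le1-s_j$. At every entry, all but $a_j$ messages have value at most $1/2$, so $0\le S(\pi_j)\le a_j+\xi$. The properties of $q_{a_j}$ now give \eqref{eq:inv2} for $j$, and keep the entries in $[0,1]$.

The matrix $S(\pi_1)$ satisfies the second hypothesis of Lemma~\ref{lem:rect}. If $k=1$, so does the matrix $F(\pi_1)$ from Lemma~\ref{lem:last}. The final matrix thus has weight at least $2^{N/2-3}$.

\paragraph*{Complexity.}
We start from log-weight $O(v(h_k+\log2k))$. By \eqref{eq:poly}, forming $S$ turns a bound $\lambda\ge1$ on the log-weight into $h_j+t_j(\lambda+3)$. Applying $q_{a_j}$ multiplies the bound by a further $O(\sqrt{ka_j})$.

\begin{theorem}\label{thm:amb}
There is an absolute constant $C$ such that, for all large $N$ and all $k\ge1$, every $k$-round SIP for the property that $\ip$ is odd satisfies
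\[
N\le(2k)^{Ck}\,v\prod_{j=1}^k(h_j+1)\prod_{j=2}^{k-1}\sqrt{a_j}.
\]
\end{theorem}

\begin{corollary}
A constant-round SIP of cost $n^{o(1)}$ for counting triangles has $\prod_{1<j<k}a_j\ge n^{4-o(1)}$. A SIP of polylogarithmic cost and polylogarithmic ambiguity needs $\Omega(\log n/\log\log n)$ rounds to verify the number of triangles, the number of components, or the size of a maximum matching.
\end{corollary}

\section{Lower Bound on Total Communication}\label{sec:total}

The previous bounds lose a factor in every round, so they say nothing about long conversations with short messages. Fix an unambiguous SIP for the property that $\ip$ is odd, with $\sum_j\eps_j\le1/3$ and any number of rounds. Let $T=\sum_jh_j$. We may assume $T\le\log^2N$, since otherwise Theorem~\ref{thm:total} below already holds. Put
\[
w=\lceil\tfrac14\log\log N\rceil,\qquad\theta=2^{-w},
\]
and take $N$ large enough that $\theta\le1/100$. Call a prefix \emph{live} if its value is $1$.

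\paragraph*{The Construction.}
For $2\le j\le k$ we maintain a matrix $F(\pi_j)$ that is within $\delta_j\le\theta$ of the indicator that $\pi_j$ is live. A prefix $\pi_k$ that is not live has value at most $\eps_k\le1/3$. So Lemma~\ref{lem:last} lets us start with $\delta_k=\theta^2$.

For $j<k$, define $G(\tau_j)$ by averaging as before. Its entries lie in $[-\theta,1+\theta]$. It is within $e_j=\delta_{j+1}+\eps_j\le2/5$ of the indicator that $\tau_j$ is live. There are two cases.
\begin{enumerate}
\item If $2^{h_j}e_j\le\theta$, set $F(\pi_j)=\sum_{m_j}G(\pi_j,m_j)$ and $\delta_j=2^{h_j}e_j$.
\item Otherwise we \emph{reset}. Set $F(\pi_j)=\sum_{m_j}M_{t_j}(G(\pi_j,m_j))$ and $\delta_j=\theta^2$. Here $t_j$ is the least odd number for which Lemma~\ref{lem:polys} bounds the error of each term by $2^{-h_j}\theta^2$.
\end{enumerate}
In both cases $F(\pi_j)$ is within $\delta_j$ of the number of live replies to $\pi_j$. For $j\ge2$ this number is $0$ or $1$, so the invariant holds. For $j=1$ it is positive exactly when $\ip$ is odd. Lemma~\ref{lem:rect} therefore gives $\log\|F(\pi_1)\|\ge N/2-3$.

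\paragraph*{Counting the Resets.}
Consider the steps that follow one reset (or the start), up to and including the next reset, at step $j$. Let $H$ be the sum of their message lengths and $E$ the sum of their round errors. Unrolling the first case gives
\[
\theta<2^{h_j}e_j\le2^H(\theta^2+E).
\]
Hence $E>\theta^2$ or $H>w-1$. These groups of steps are disjoint, so the number of resets is
\[
R\le\frac{T}{w-1}+\theta^{-2}=O\bigl(T/w+\sqrt{\log N}\bigr).
\]

\paragraph*{Complexity.}
At a reset with $\eps_j\le\theta$ we have $5e_j\le10\theta\le\theta^{1/2}$. Thus $t_j\le10+4h_j/w$, and $\log t_j\le4+2h_j/w$. There are at most $1/\theta$ other resets. Each has $t_j=O(h_j+w)$, and so $\log t_j=O(\log\log N)$. Altogether,
\[
\sum_{\text{resets}}\log t_j=O\bigl(T/w+\sqrt{\log N}\bigr).
\]
An ordinary step turns a log-weight bound $\lambda$ into $\lambda+h_j$, and a reset turns it into $t_j(\lambda+3)+h_j$. Therefore
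\[
N/2-3\le\bigl(O(v(T+w))+T+3R\bigr)\prod_{\text{resets}}t_j .
\]
Taking logarithms gives $\log(N/v)=O(T/w+\sqrt{\log N})$.

\begin{theorem}\label{thm:total}
Fix $\kappa>0$. Every unambiguous SIP for the property that $\ip$ is odd, with $v\le N^{1-\kappa}$ and $\sum_j\eps_j\le1/3$, has $\sum_jh_j=\Omega(\log N\log\log N)$.
\end{theorem}

By Lemma~\ref{lem:graphs}, the prover in such a protocol must send $\Omega(\log n\log\log n)$ bits to count triangles against a verifier with space $n^{2-\Omega(1)}$. The same holds for matchings and components with space $n^{1-\Omega(1)}$.

\section{Revisiting the Sum-Check Protocol}

We finish by checking that sum-check lies in our class and meets the bounds. The protocols in this section are standard \cite{LFKN,AW,CTY}.

\begin{lemma}\label{lem:sumcheck}
Let $f_1,f_2,f_3:[R]^{k+1}\to\field$ be arrays that depend affinely on the frequency vector of the stream, where $|\field|\ge9Rk$. There is an unambiguous $k$-round SIP for $\sum_zf_1(z)f_2(z)f_3(z)$ with $v=O((R+k)\log|\field|)$, $h_j=O(R\log|\field|)$ and $\eps_j\le3R/|\field|$.
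\end{lemma}
\begin{proof}
Identify $[R]$ with a subset of $\field$, and extend each $f_i$ to a polynomial of degree less than $R$ in each variable. \V\ picks $r\in\field^k$ at random and maintains $f_i(r,z)$ for $z\in[R]$. In round $j$, \P\ sends a polynomial $\hat g_j$ of degree less than $3R$, claimed to equal
\[
g_j(X)=\sum_{z\in[R]^{k+1-j}}(f_1f_2f_3)(r_1,\dots,r_{j-1},X,z).
\]
\V\ checks that $\sum_{X\in[R]}\hat g_j(X)$ equals $\hat g_{j-1}(r_{j-1})$, or the announced sum if $j=1$. For $j<k$ it then reveals $r_j$. At the end it compares $\hat g_k(r_k)$ with $g_k(r_k)$, which it computes from its sketch. Malformed messages are rejected.

If $\hat g_j\ne g_j$, then \P\ wins only if some $\hat g_i\ne g_i$ with $i\ge j$ agrees with $g_i$ at $r_i$. This has probability at most $3Rk/|\field|\le1/3$. So only the true polynomial can have value above $1/2$. Moreover, $\tau_j$ is live exactly when all checks so far have passed and $\hat g_j=g_j$. A false $\hat g_j$ is thus repaired only if $\hat g_j(r_j)=g_j(r_j)$, which bounds $\eps_j$.
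\end{proof}

The protocols of \cite{ADRV} send their certificates first and then run sum-checks in parallel. The same argument shows that they are unambiguous.

\paragraph*{Few Rounds.}
Work over a prime field of large enough polynomial size. For disjointness take $f_1=x$, $f_2=y$, $f_3=1$ and $R=\lceil N^{1/(k+1)}\rceil$. For constant $k$ the cost is $O(N^{1/(k+1)}\log N)$.

For triangles, let $A$ be the adjacency matrix, so that $\mathrm{tr}(A^3)$ is six times the count. Let $\ell^{k+1}\ge n$. Take an identity that writes $\mathrm{tr}(XYZ)$, for $\ell\times\ell$ matrices, as a sum of $R$ products of three linear forms. Its $(k+1)$-st tensor power puts $\mathrm{tr}(A^3)$ in the form required by Lemma~\ref{lem:sumcheck}. The definition of the trace gives $R=\ell^3$. Powers of a fixed fast matrix multiplication identity over $\mathbb Q$ give $R=O(\ell^{\omega+\delta})$, as in \cite{BK}. For constant $k$ the cost is $O(n^{\omega/(k+1)+\delta})$, so the exponent of our lower bound is exact if $\omega=2$.

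In both problems, taking $R$ polylogarithmic gives polylogarithmic cost in $O(\log n/\log\log n)$ rounds, with $N$ in place of $n$ for disjointness.

\paragraph*{Few Bits.}
Before the stream, \V\ secretly picks a random prime $p\in[L,2L]$, where $L=\lceil\log n\rceil^3$. \P\ announces the triangle count in $O(\log n)$ bits. \V\ then reveals $p$, and they check the count modulo $p$ by Lemma~\ref{lem:sumcheck} with $\ell=2$ and $R=8$.

A false announcement differs from the true count by an integer with $O(\log n/\log L)$ prime factors in $[L,2L]$. This interval contains $\Omega(L/\log L)$ primes, so $\eps_1=O(\log n/L)$. Each of the $O(\log n)$ later rounds has error $O(1/L)$ and uses $O(\log\log n)$ bits. Together with Theorem~\ref{thm:total}, this gives the following.

\begin{theorem}
Among unambiguous SIPs for counting triangles with $\sum_j\eps_j\le1/3$ and space at most $n^{2-\kappa}$, for any fixed $0<\kappa<2$, the minimum communication is $\Theta(\log n\log\log n)$. It is achieved with space $O(\log n\log\log n)$.
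\end{theorem}

\section{Discussion and Future Directions}\label{sec:discussion}

The main question left open is whether ambiguity helps for these problems. Our proofs use the stream only through the state passed from $\sigma_A(x)$ to $\sigma_B(y)$, so they also hold in the corresponding two-party model. There, an Arthur--Merlin protocol of cost $c$ can be simulated with $k=3$ and cost $\mathrm{poly}(c)$ \cite{CCMTV}. The middle message is Merlin's witness, so $a_2\le2^{O(c)}$. Replacing $\sqrt{a_j}$ by $a_j^{o(1)}$ in the two-party form of Theorem~\ref{thm:amb} would therefore give an explicit superlogarithmic Arthur--Merlin lower bound.

Two narrower questions also remain. Can the triangle exponent $2/(k+1)$ be attained without fast matrix multiplication? And can the size of a maximum matching be verified at cost $n^{O(1/k)}$ in $k$ rounds? Our bounds show that no unambiguous protocol could have a better dependence on $k$.

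\end{document}
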